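\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\newcommand{\Lacki}{\L\k{a}cki}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum Cuts and Shortest Cycles in Integer-Weighted Directed Planar Graphs via Word-Parallel Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an $n$-node directed planar graph whose edge weights are integers between $0$ and $W=n^{O(1)}$, and ask for (1) a global minimum cut and (2) a shortest cycle. Liang and Lu solved both problems in $O(n\log n\log\log n)$ time. The best known bound is $O(n\log\log n)$, due to Mozes, Nikolaev, Nussbaum, and Weimann. We give a deterministic word-RAM algorithm whose running time is $O(n)$ for $W\leq n^{1/\log\log n}$ and $O(n(\log\log n)^{1-\tau})$ for every polynomial $W$, where $\tau>0$ is a small constant. In particular, both problems take linear time on unweighted directed planar graphs. The main ingredients are a reduction to multiple-source shortest paths in pieces of polylogarithmic size, and a data structure for such pieces that is built in a constant number of word-parallel rounds.
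\end{abstract}

\section{Introduction}

Consider a simple directed graph $G$ on $n$ nodes in which each edge $e$ has a nonnegative weight $w(e)$. A path may repeat nodes and edges, and a {\em cycle} is a path with at least one edge that ends where it starts. The weight of a path or of an edge set is the total weight of its edges. We study two problems.
\begin{itemize}
\item The {\em minimum-cut problem} asks for a lightest edge set whose removal leaves some node unreachable from another. The classical bound for graphs with $m$ edges is $O(mn\log\frac{n^2}{m})$~\cite{HO}. An almost-linear-time algorithm~\cite{FLSW} and, for undirected graphs, a linear-time algorithm~\cite{GH} were announced recently.
\item The {\em shortest-cycle problem} asks for a lightest cycle. In general it can be solved by $n$ single-source shortest-path computations. In planar graphs, duality ties it to the first problem.
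\end{itemize}
For directed planar $G$, Liang and Lu~\cite{LL} solved both problems in $O(n\log n\log\log n)$ time. Mozes, Nikolaev, Nussbaum, and Weimann~\cite{MNNW} obtained $O(n\log\log n)$, and Erickson, Fox, and Lkhamsuren~\cite{EFL} made that algorithm deterministic. To our knowledge, no better bound has been published even for unweighted graphs, a case that Liang and Lu singled out for further work.

We work on the standard word RAM with $\Theta(\log n)$-bit words. Logarithms are binary.

\begin{theorem}
\label{thm:main}
Let $\tau=10^{-9}$ and $2\leq W\leq n^{O(1)}$. A minimum cut and a shortest cycle of an $n$-node simple directed planar graph with edge weights in $\{0,\ldots,W\}$ can be computed deterministically in $O(\lambda n)$ time, where
\[
\lambda=1+\frac{\log W}{\log n}\,(\log\log n)^{1-\tau}.
\]
\end{theorem}

The bound is $o(n\log\log n)$ for all weights that fit in $O(1)$ words. For $W\leq n^{1/\log\log n}$ it is $O(n)$, which is optimal. The theorem falls short of linear time for arbitrary weights, and it does not apply to real weights that can only be added and compared. In that model, $O(n\log\log n)$ remains the best bound.

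\subsection*{Related work}

For undirected planar graphs, Chalermsook, Fakcharoenphol, and Nanongkai~\cite{CFN} introduced the recursion on shortest-path separators that we use. Cycles that cross a separator can be found by the method of Reif~\cite{Reif}. Italiano, Nussbaum, Sankowski, and Wulff-Nilsen~\cite{INSW} accelerated that method with the dense distance graphs of Fakcharoenphol and Rao~\cite{FR}. \Lacki\ and Sankowski~\cite{LS} reached $O(n\log\log n)$ by running the entire recursion on one dense distance graph. Mozes et al.~\cite{MNNW} carried this plan over to directed graphs and identified pieces with several holes as the main obstacle. Chang and Lu~\cite{CL} find a shortest cycle of an unweighted undirected planar graph in linear time.

A bottleneck of the $O(n\log\log n)$-time algorithms is Klein's multiple-source shortest-path algorithm~\cite{Klein}, which spends $O(r\log r)$ time on each piece of size $r=\log^{O(1)}n$. Eisenstat and Klein~\cite{EK} proved a matching lower bound for decision trees and removed the logarithm for undirected graphs with unit weights. Our replacement is a multiway version of the contraction scheme of Das, Kipouridis, Probst Gutenberg, and Wulff-Nilsen~\cite{DKPW}. Like Mozes, Nussbaum, and Weimann~\cite{MNW}, we handle a small set of sources through a finer dense distance graph.

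The exponent $\tau$ comes from a method of OpenAI~\cite{OpenAI} for interchanging address fields with a fixed linear circuit, which Li, Li, and Liu~\cite{LLL} brought to external memory. We prove the word-RAM version that we need, but claim no credit for the method. Our linear bound for $W\leq n^{1/\log\log n}$ does not depend on it.

\subsection*{Technical overview and outline}

Section~\ref{sec:marked} reduces both problems to finding a shortest cycle that passes one of very few marked edges. Section~\ref{sec:holes} divides the graph into small pieces and makes each piece have a single hole. If two holes are far apart, then the piece is thin between them, and almost all edges along some curve joining them can be deleted. Section~\ref{sec:ports} runs the recursions of~\cite{CFN,Reif} on the boundaries of the pieces. It needs no distances to be recomputed, and it looks inside a piece only when a marked edge can pay for that.

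Section~\ref{sec:oracle} supplies the distances within the pieces. Each round of its construction divides the number of sources by $\log^{\Omega(1)}n$, so $O(1)$ rounds suffice. A round consists of linear work and a batch of tiny subproblems. These are solved by table lookup once the digits of their weights have been transposed. The transposition is the only step that can take more than linear time.

\section{Reduction to cycles through a few marked links}
\label{sec:marked}

A graph is {\em bidirected} if the reverse of each edge is also an edge. An edge and its reverse form a {\em link}, which is drawn as one curve. A {\em network} is a simple bidirected plane graph with at most three links at each node. A cycle is {\em proper} if it has at least three nodes and repeats none. It is {\em unbalanced} if it passes some edge more often than the reverse of that edge.

Let $g(G)$ be the minimum weight of a proper cycle of $G$, or a symbol larger than all weights if there is none. Cancelling opposite edges of an unbalanced cycle leaves a nonzero circulation, which contains a proper cycle. Hence every unbalanced cycle weighs at least $g(G)$. If all edge weights are positive, then every unbalanced cycle of weight $g(G)$ is proper. To {\em solve} $G$ is to find $g(G)$ and a node on a shortest proper cycle, if one exists.

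We allow weights to be integer vectors of constant dimension, added coordinatewise and compared lexicographically. In particular, $\infty$ stands for a unit in an extra leading coordinate. A weight is {\em short} if its coordinates have $O(\log W+\log\log n)$ bits. An algorithm is {\em additive} if it only adds, subtracts, and compares the coordinates of weights. The symbols $n$, $W$, and $\lambda$ always refer to the input of Theorem~\ref{thm:main}, and $n$ exceeds a suitable constant.

Theorem~\ref{thm:main} follows from three lemmas. Section~\ref{sec:holes} proves the first and Section~\ref{sec:oracle} proves the second.

\begin{lemma}
\label{lem:marked}
Let $G$ be an $O(n)$-node network with short nonnegative weights. Let each connected component have at most $m$ nodes, where $4\leq m=O(n)$, and let $L=\lceil\log m\rceil$. Let $G_0$ be obtained from $G$ by deleting $O(n/L^{200})$ marked links. If $G_0$ has been solved, then $G$ can be solved in $O(\lambda n)$ time.
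\end{lemma}

\begin{lemma}
\label{lem:tiny}
Fix a polynomial-time additive algorithm whose input and output, on an instance of size $s$, consist of $O(s)$ short weights and $O(s)$ integers of $O(\log\log n)$ bits. There is an $\epsilon>0$ such that its outputs on any batch of instances, each of size at most $\log^\epsilon n$ and of total size $O(n)$, can be obtained in $O(\lambda n)$ time.
\end{lemma}

For a set $E$ of links of a connected network $G$, the {\em pieces} are the connected components of $G\setminus E$. A {\em hole} of a piece is a face of the piece that contains a link of $E$. Its other faces are faces of $G$.

\begin{lemma}
\label{lem:division}
For a connected $s$-node network and any $r\geq1$, one can find in $O(s)$ time a set $E$ of $O(s/\sqrt r)$ links such that each piece has $O(r)$ nodes and $O(1)$ holes.
\end{lemma}

\begin{proof}
If $s\leq r$, then let $E=\varnothing$. Otherwise, triangulate the network. Klein, Mozes, and Sommer~\cite{KMS} compute in linear time an {\em $r$-division} of a triangulation. It consists of $O(s/r)$ subgraphs covering all edges. Each has $O(r)$ nodes, and its $O(\sqrt r)$ {\em boundary} nodes, those shared with other subgraphs, lie on $O(1)$ of its faces.

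Let $E$ consist of the links of the network at boundary nodes. A piece $H$ is either a single boundary node or lies within one subgraph. In the latter case, each hole of $H$ contains a boundary node of that subgraph, and hence one of the $O(1)$ faces just mentioned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Liang and Lu~\cite[\S2]{LL} reduce both problems in $O(n)$ time to finding a shortest proper cycle in a connected $O(n)$-node network $G$ with weights in $\{0,\ldots,W,\infty\}$. For cuts, they triangulate with zero-weight edges and take the dual. For cycles, they check the two-edge cycles directly, triangulate with edges of weight $\infty$, and split the nodes of high degree.

Apply Lemma~\ref{lem:division} to $G$ with $r=\log^{400}n$, and let $G_1=G\setminus E$. The components of $G_1$ have at most $m_1=\Theta(\log^{400}n)$ nodes. Treating each of them in the same way with $r=\log^{400}m_1$ gives a network $G_2$ whose components have $(\log\log n)^{O(1)}$ nodes. A shortest proper cycle through an edge $uv$ consists of $uv$ and a shortest path from $v$ to $u$ that avoids edge $vu$. Thus Lemma~\ref{lem:tiny} solves $G_2$. Two applications of Lemma~\ref{lem:marked} then solve $G_1$ and $G$.

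From a node on a shortest proper cycle, we obtain such a cycle by at most three shortest-path computations. Each takes $O(n)$ time by the algorithm of Henzinger, Klein, Rao, and Subramanian~\cite{HKRS}.
\end{proof}

\section{Reduction to pieces with one hole}
\label{sec:holes}

This section proves Lemma~\ref{lem:marked}. From now on, $m$ and $L$ are as in that lemma and $r=L^{100}$. We use the following data structure, which is constructed in Section~\ref{sec:oracle}.

\begin{lemma}
\label{lem:oracle}
Suppose that we are given connected networks with $O(r)$ nodes each and $O(n)$ nodes in total. Each has short positive weights, unique shortest paths, and a set of sources on one face. After $O(\lambda n)$ time of preprocessing, for any source $s$ and node $u$ of the same network, the distance $d(s,u)$ is available in $O(L)$ time and the last edge of the shortest $su$-path in $O(1)$ time.
\end{lemma}

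We break ties as Erickson et al.~\cite{EFL} do. Choose a rooted spanning tree of the dual of a connected network. If edge $e$ separates a face $f$ from its parent and is crossed by the tree, let $z(e)$ be the size of the subtree of $f$, negated if $f$ is to the right of $e$. Otherwise let $z(e)=0$. To {\em perturb} the network is to replace each $w(e)$ by the positive weight $(w(e),1,z(e))$.

\begin{lemma}
\label{lem:unique}
In a perturbed network, shortest paths are unique. Moreover, for any faces $f$ and $f'$, at most one shortest proper cycle has $f$ on its left side and $f'$ on its right side.
\end{lemma}

\begin{proof}
Let $F$ be the number of faces. For a set $U$ of faces, let $\partial U$ consist of the edges whose left face is in $U$ and whose right face is not. We have $z(\partial U)\equiv|U|\pmod F$, since this holds for single faces and $z$ is antisymmetric. So $z$ is nonzero on every proper cycle. Two different shortest paths with the same ends would contain two internally disjoint subpaths with the same ends and equal weights. One of them and the reverse of the other would form a proper cycle with $z=0$.

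For the second statement, let $\partial U_1$ and $\partial U_2$ be two such cycles. Then
\[
w(\partial(U_1\cap U_2))+w(\partial(U_1\cup U_2))\leq w(\partial U_1)+w(\partial U_2).
\]
Both $U_1\cap U_2$ and $U_1\cup U_2$ contain $f$ and miss $f'$. Each edge set on the left therefore contains a proper cycle, and all four weights are equal. Thus $|U_1\cap U_2|\equiv|U_1\cup U_2|\pmod F$, which forces $U_1=U_2$.
\end{proof}

A {\em layout} is a connected perturbed network on $O(m)$ nodes together with a set $E$ of {\em loose} links, such that
\begin{itemize}
\item each piece has $O(r)$ nodes and exactly one hole,
\item each end of a loose link, called a {\em port}, has exactly one other link, which is not loose, and
\item the distance within a piece between two of its ports is available in $O(L)$ time.
\end{itemize}
A {\em report} consists of the weight of some unbalanced cycle and a node on that cycle. Section~\ref{sec:ports} proves the next lemma.

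\begin{lemma}
\label{lem:layout}
Let $G$ be a layout with $s$ nodes, $N$ ports, and $k\geq1$ marked loose links. In $O(s+(N+rk)L^7)$ time one can produce a list of reports such that, if some shortest proper cycle passes a marked link, then some report has weight $g(G)$.
\end{lemma}

To obtain a layout, we merge holes.

\begin{lemma}
\label{lem:merge}
Let $G$ be as in Lemma~\ref{lem:marked}, and let $g_0$ be given such that all proper cycles without marked links weigh at least $g_0$. Let $E$ contain the marked links and define $O(n/\sqrt r)$ pieces, each with $O(r)$ nodes and $O(1)$ holes. In $O(\lambda n)$ time one can add $O(n/L^7)$ links to $E$ and delete some other links from $G$, so that every piece stays connected and every piece with two or more holes loses a hole. If $g(G)<g_0$, then $g(G)$ does not change.
\end{lemma}

\begin{proof}
Let $H$ be an $s$-node piece with at least two holes, and let $\rho=s^{1/7}$. We shall declare some links of $H$ {\em dead} and find a simple path in the dual of $H$ that joins two holes and crosses $O(s^{6/7})$ links that are not dead. The dead links crossed by this path are deleted from $G$, and the other crossed links are added to $E$. The two holes merge, and $H$ stays connected because the removed links contain no cycle of the dual. By concavity, the sum of $s^{6/7}$ over all pieces is
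\begin{equation}
\label{eq:sum}
O\bigl((n/\sqrt r)^{1/7}n^{6/7}\bigr)=O(n/L^7).
\end{equation}

{\em The thin part of $H$.} Fix a hole, and let the {\em level} of a face of $H$ be its distance from that hole in the dual of $H$. Let $D$ be the least level of another hole. For $1\leq j\leq D$, let $E_j$ consist of the links between levels $j-1$ and $j$. Only $O(s/\rho)$ of these disjoint sets have more than $\rho$ links. If fewer than two have at most $\rho$ links, then $D=O(s/\rho)$ and no dead links are needed. Otherwise, let $a<b$ be the first and last indices $j$ with $|E_j|\leq\rho$. Then $a+D-b=O(s/\rho)$.

Remove the faces of levels $a,\ldots,b-1$, none of which is a hole, from the dual. Call a face {\em outer} if it lies in one of the $O(1)$ remaining components that contain a hole. Let $A$ consist of the links of $H$ incident to a non-outer face. A {\em rim} link separates an outer face from a non-outer face, so it belongs to $E_a\cup E_b$. The $O(\rho)$ ends of rim links are the {\em terminals}. In each component of $A$, they lie on $O(1)$ faces. A node of $A$ with a link of $G$ outside $A$ touches both an outer and a non-outer face, so it is a terminal.

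{\em Dead links.} Perturb each component of $A$. Let $\mathcal Q$ consist of those shortest paths of $A$ between terminals whose original weight is less than $g_0$. The rim links and the links on paths of $\mathcal Q$ are {\em live}. The other links of $A$ are dead.

Suppose that $g(G)<g_0$. A shortest proper cycle passes a marked link, and its maximal subpaths in $A$ join terminals and weigh less than $g_0$. Replace them by paths of $\mathcal Q$, in all pieces at once. The resulting cycle is no heavier and avoids the dead links. It is unbalanced, since it still passes the marked link exactly once. So deleting dead links preserves $g(G)$.

{\em The dual path.} We claim that any $Q,Q'\in\mathcal Q$, viewed as undirected graphs, intersect in at most three components. Let the components be $K_1,\ldots,K_j$ in order along $Q$. If one node precedes another on both paths, then uniqueness of shortest paths puts them in the same component. Hence $Q'$ visits the components in the opposite order. The subpath of $Q$ from the last node $x$ of $K_i$ to the first node $y$ of $K_{i+1}$, followed by the subpath of $Q'$ from $y$ to $x$, is a proper cycle of $H$. These $j-1$ cycles use each edge of $Q$ at most once and each edge of $Q'$ at most twice. Thus $(j-1)g_0\leq w(Q)+2w(Q')<3g_0$, proving the claim.

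A node with three live links is a terminal or an end of such a component. Therefore the live subgraph has $O(\rho^4)$ nodes of degree three. It has $O(\rho)$ components, and so $O(\rho^4)$ faces. Since rim links are live, two non-outer faces within one face of the live subgraph are joined by a dual path crossing only dead links. Use such paths to shortcut a dual path from level $0$ to a hole of level $D$. The result crosses $O(a+D-b+\rho^4)=O(s^{6/7})$ links that are not dead. Given the live links, a breadth-first search with lengths $0$ and $1$ finds a simple path with this property.

{\em Finding the live links.} Apply Lemma~\ref{lem:oracle} to the components of all graphs $A$, once for each of the $O(1)$ faces holding their terminals. Trace the paths of $\mathcal Q$ backward, one at a time. After tracing a path, store each maximal subpath of newly visited nodes as an array, with prefix sums of the weights in both directions. At a new node, the trace advances by a last-edge query.

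Suppose that the trace of a path with source $t$ reaches a node $u$ in an array. The subpath $R$ of the array from a node $x$ to $u$ belongs to the traced path if and only if $d(t,x)+w(R)=d(t,u)$ in the perturbed weights. We find the farthest such $x$ by binary search and continue from $x$. By the claim, there are $O(\rho^4)$ arrays and each path meets each array $O(1)$ times. So there are $O(\rho^6)$ searches, and the time for $H$ is $O(s+s^{6/7}L^2)$. By~(\ref{eq:sum}), this sums to $O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marked}]
Let $g_0=g(G_0)$. Discard the components of $G$ without marked links and apply Lemma~\ref{lem:division} to the others. Add to $E$ all links of every piece that contains a marked link. Now $E$ has $O(n/\sqrt r)$ links, so there are $O(n/\sqrt r)$ pieces. After $O(1)$ applications of Lemma~\ref{lem:merge}, each piece has one hole and $|E|=O(n/L^7)$.

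Subdivide each link of $E$ into three. The middle link is loose and inherits the weights and the mark, if any. The other two have weight zero and join the adjacent pieces.

In each component, the faces incident to loose links are connected in the dual through loose links. Indeed, a dual path that crosses a piece can go around the piece inside its only hole. Take a rooted spanning tree of these faces that crosses only loose links, extend it to all faces, and perturb with this tree. The subtree below a link of a piece consists of faces of that piece, so all weights within pieces stay short. Applying Lemma~\ref{lem:oracle} to the pieces, with their ports as sources, turns each component into a layout.

Applying Lemma~\ref{lem:layout} to all components takes $O(n)$ time. Take a lightest report. If $g(G)<g_0$, then it comes from a shortest proper cycle of its component, whose original weight is $g(G)$. If its node is a port, we replace it by an end of the original link. If $g(G)=g_0$, then no report has original weight below $g_0$, and the solution for $G_0$ solves $G$.
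\end{proof}

\section{Divide-and-conquer on the ports}
\label{sec:ports}

This section proves Lemma~\ref{lem:layout}. We need the fast-Dijkstra algorithm, in a form that follows from~\cite[Lemmas 5.3--5.5]{LL}.

\begin{lemma}[Fakcharoenphol and Rao~\cite{FR}, Mozes and Wulff-Nilsen~\cite{MW}, Kaplan et al.~\cite{KMNS}]
\label{lem:fr}
Consider an edge-disjoint union of bidirected plane graphs with nonnegative weights, called parts. Each part has a set of boundary nodes that lies on $O(1)$ of its faces and includes all nodes shared with other parts. A part with $y$ boundary nodes has a table of size $O(y^2)$, computable by a polynomial-time additive algorithm. If these nodes lie on one face, the table is their distance matrix in cyclic order. If the parts have $x$ boundary nodes in total, then $O(x\log^3x)$ steps and table lookups yield the distances from one boundary node to all others, together with a shortest-path tree restricted to the boundary nodes.
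\end{lemma}

Let $G$ be the layout and let $g=g(G)$. Whenever we argue that weight $g$ is reported, $C$ is a fixed shortest proper cycle that passes a marked link. The time bounds and the validity of the reports do not depend on the existence of $C$.

Pieces are initially {\em closed}. To {\em open} a piece is to declare all its links loose. The {\em key nodes} are the ports and the nodes of opened pieces. For a set $X$ of key nodes, $G[X]$ is obtained from $G$ by deleting the other key nodes. Ports are leaves of their pieces, so deleting some of them does not affect distances within a piece. We apply Lemma~\ref{lem:fr} with the loose links and the closed pieces that meet $X$ as parts. A shortest path between key nodes of $G[X]$ then costs $O(|X|L^4)$ time.

To {\em probe} a key node of $G[X]$ is to do the following for each loose edge $uv$ entering or leaving it: find a shortest $vu$-path of $G[X]$ that avoids edge $vu$, if there is one, and report the resulting cycle. If $C$ lies in $G[X]$ and passes the probed node, then $g$ is reported.

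Let $T$ be a shortest-path tree of $G$, computed in linear time~\cite{HKRS}. For each directed path $P$ of $T$, the undirected intersection $C\cap P$ is empty or a path. Otherwise $C$ has at least two subpaths that join different components of $C\cap P$ and share no link or inner node with $P$. One of them leads from an earlier node of $P$ to a later one. Replacing it by the corresponding subpath of $P$ makes $C$ lighter by Lemma~\ref{lem:unique}, while another of them keeps the cycle unbalanced. This is a contradiction.

We say that $C$ {\em crosses} $P$ if it avoids the ends of $P$, enters $P$ from one side, and leaves on the other.

\begin{lemma}
\label{lem:cross}
Let $P$ be a directed path of $T$ whose ends lie in opened pieces. Let $X$ be a set of key nodes that includes those of $P$ and contains $k_X$ ends of marked links. In $O((|X|+rk_X)L^5)$ time one can produce reports that include weight $g$ if $C$ lies in $G[X]$ and crosses $P$.
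\end{lemma}

\subsection{Proving Lemma~\ref{lem:layout}}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Triangulate $G$ with auxiliary links, which no path may use. The links outside $T$ define a spanning tree $T^*$ of the dual, of degree at most three. Mark both triangles at each marked link.

We split $T^*$ recursively into subtrees called {\em regions}. A region with at least four marked triangles has an edge whose removal leaves at most three quarters of them on either side. The link crossed by this edge is the {\em splitter} of the region. There are $O(k)$ regions on $O(L)$ levels. They can be found in $O(s+kL)$ time by first pruning the unmarked branches of $T^*$ and suppressing its unmarked nodes of degree two. Open each piece that contains an end of a splitter or the lowest common ancestor in $T$ of two such ends. This opens $O(k)$ pieces.

For a region $R$, let $G_R$ consist of the links of $G$ incident to a triangle of $R$, and let $X_R$ be the set of key nodes of $G_R$. A key node belongs to at most six sets $X_R$ per level. If $R$ is not split, then $G_R$ has $O(1)$ marked links, and we probe their ends in $G[X_R]$.

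If $R$ is split, then its {\em special} nodes are the ends of the splitters of $R$ and its ancestors, together with their lowest common ancestors in $T$. These $O(L)$ nodes cut the subtree of $T$ that they span into $O(L)$ directed paths, called {\em segments}. We probe the special nodes of $G[X_R]$. We also apply Lemma~\ref{lem:cross}, with $X=X_R$, to each segment whose key nodes all lie in $X_R$. Pointers to nearest key ancestors in $T$ let us test and list a segment in $O(|X_R|)$ time. Each level takes $O((N+rk)L^6)$ time, as required.

For correctness, let $R$ be a minimal region with $C\subseteq G_R$. A probe reports $g$ if $R$ is not split or if $C$ passes a special node. Otherwise, let $R_1$ and $R_2$ be the children of $R$. By minimality, $C$ passes a link $e_1$ that is in $G_{R_1}$ only, then zero or more links in both graphs, and then a link $e_2$ that is in $G_{R_2}$ only.

Each $R_i$ is an intersection of sides of the fundamental cycles of the splitters above. So only segments and splitters separate its triangles from other triangles. The node following $e_1$ touches both $R_1$ and $R_2$ and is not special. Hence it is an inner node of a segment $P$. No other segment or splitter of this collection meets the inner nodes of $P$, so the triangles at these nodes lie in $R_1$ on one side of $P$ and in $R_2$ on the other. Thus $C$ enters $P$ through $e_1$, follows $P$, and leaves on the other side through $e_2$. Since $P\subseteq G_R$, Lemma~\ref{lem:cross} is applied to $P$ and reports $g$.
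\end{proof}

\subsection{Cycles that cross a segment}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
We treat the case that $C$ enters $P$ from the right. The algorithm is also run with the sides exchanged. Remove the ends of $P$ from $X$, and let $p_1,\ldots,p_\ell$ be the other key nodes of $P$ in order.

Draw a curve along the right side of $P$, from beside its first link to beside its last link. For a path $Q$, let $\chi(Q)$ be the signed number of times that $Q$ crosses this curve, so that $\chi(C)=1$. A cycle without repeated nodes has $\chi\in\{-1,0,1\}$, and $\chi=1$ determines on which of its sides each end of the curve lies. Decomposing an arbitrary cycle into such cycles and applying Lemma~\ref{lem:unique} gives the following fact.
\begin{quote}
$(*)$ A cycle with $\chi=j\geq1$ weighs at least $jg$, with equality only if it is $C$ traversed $j$ times.
\end{quote}

{\em The incised graph.} Each closed piece has one hole, so it can be drawn in its own disk, which meets the rest of $G$ only at ports. The ends of our curve lie outside these disks. Path $P$ passes through a disk along disjoint {\em seams}, each joining two ports. The seams cut the disk into {\em cells}.

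Cut $G[X]$ open along $P$. Each $p_i$ splits into a left copy $u_i$ and a right copy $v_i$, and the links of $P$ are doubled. Then replace the contents of each cell by a fresh copy of the {\em entire} piece. The copy is attached at those ports of the cell that come from $X$, including the ends of its seams. Its other ports remain unattached leaves and are not key nodes. We draw the ports that lie beyond a seam on that seam. Since the cyclic order of the ports is respected, the result $J$ is a plane graph. It is drawn in a disk with $u_1,\ldots,u_\ell,v_\ell,\ldots,v_1$ on the boundary in this order.

We store only the loose links of $J$ and the key nodes of each cell, which takes $O(|X|L)$ time. Distances within a cell are those of its piece, so Lemma~\ref{lem:fr} applies to $J$ as it does to $G$. Paths of $J$ project to paths of $G$ with the same weight, and a path is determined by its first node and its projection.

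The value of $\chi$ on a path within a closed piece depends only on its ends. For two ports of one cell, it equals the value on a curve drawn in that cell. Hence $\chi=0$ on the projection of each cycle of $J$, and $\chi=1$ on the projection of each $u_jv_j$-path. In particular, each $u_jv_j$-path yields a valid report.

{\em Representing $C$.} We define a path $\Pi$ of $J$ and its {\em position}. If $C$ passes some $p_i$, then $C$ lifts to a $u_iv_i$-path $\Pi$, whose position is $i$.

Otherwise, $C\cap P$ lies inside a seam from $p_i$ to $p_{i+1}$. There $C$ traverses the piece from a port $c$ of the right cell to a port $d$ of the left cell. Let $\Pi$ start at the copy of $c$ in the left cell, follow $C$ to $d$ and on around to $c$, and continue to the copy of $d$ in the right cell. Its position is $i+\frac12$. Its ends lie on the boundary of $J$, one between $u_i$ and $u_{i+1}$ and the other between $v_i$ and $v_{i+1}$.

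In both cases, $\Pi$ is the unique shortest path of $J$ between its ends. In the first case, apply $(*)$ with $j=1$. In the second, append the $dc$-subpath of $C$ to the projection of any competing path and apply $(*)$ with $j=2$.

{\em The recursion.} Procedure $\textsc{Search}(a,b,Y)$ receives a set $Y$ of key nodes of $J$, which may carry the tags {\em low} and {\em high}. We start with $a=0$, $b=\ell+1$, and all key nodes, untagged.
\begin{enumerate}
\item If a node of $Y$ has both tags, then probe its projection in $G[Y']$, where $Y'$ is the projection of $Y$. Return.
\item If $b=a+1$, then return. Before doing so, if $p_a$ and $p_b$ are the ends of a seam and $Y$ contains a copy of an end of a marked link, {\em flag} the piece of that seam.
\item Let $j=\lfloor(a+b)/2\rfloor$. Find and report a shortest $u_jv_j$-path $Q$ of $J[Y]$, or return if there is none. Discard the nodes of $Y$ that are not connected to $Q$ in $J[Y]$.
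\item Let $Y_1$ (respectively, $Y_2$) consist of the nodes of $Y$ on $Q$ or on the side of $Q$ with smaller (respectively, larger) indices. Tags are inherited. In addition, tag the nodes of $Q$ high in $Y_1$ and low in $Y_2$. Call $\textsc{Search}(a,j,Y_1)$ and $\textsc{Search}(j,b,Y_2)$.
\end{enumerate}

Path $Q$ repeats no node, so its subpaths within a cell are disjoint. The cyclic orders in the cells and at the key nodes of $Q$ therefore give the sides of the neighboring key nodes. A graph search gives the sides of the rest. A call thus takes $O(|Y|L^4)$ time, excluding recursion.

A node that is passed to both children receives a tag. Whenever a tagged node is passed to both children, one of them stops in Step~1. So each node lies in at most four calls per level and in at most two calls that flag a piece. The recursion takes $O(|X|L^5)$ time and flags $O(k_X)$ pieces.

{\em Correctness.} In every call, $Y$ contains all $u_i$ and $v_i$ with $a\leq i\leq b$, because the two copies of $P$ connect them to $Q$. A call is {\em good} if $\Pi\subseteq J[Y]$ and the position of $\Pi$ lies strictly between $a$ and $b$. The first call is good. In Step~3 of a good call, $Q$ exists since $\Pi$ connects the two copies of $P$. If the position is $j$, then $g$ is reported.

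Otherwise, extend $\Pi$ and $Q$ by short arcs to the boundary of a slightly larger disk. Both ends of $\Pi$ are on the same side of $Q$. If the paths meet, let $x$ and $y$ be the first and last nodes of $\Pi$ on $Q$. The parts of $\Pi$ before $x$ and after $y$ are disjoint curves on one side of $Q$, so $x$ does not come after $y$ on $Q$. The $xy$-subpath of $Q$ is no heavier than that of $\Pi$, and by the uniqueness of $\Pi$ they coincide. Hence neither path has points strictly on both sides of the other, and one child call is good.

If a good call stops in Step~1, then the probed node lies on two earlier paths $Q$, one on each side of $\Pi$. It therefore lies on $\Pi$, and the probe reports $g$. If a good call stops in Step~2, then the position is $a+\frac12$. Since $C$ passes a marked link, the piece in which $C$ crosses $P$ is flagged.

Finally, temporarily open all flagged pieces, add their $O(rk_X)$ nodes to $X$, and run the entire procedure again. If the first run did not report $g$, then $C\cap P$ now contains a key node. The position is then an integer, no good call stops in Step~2, and the second run reports $g$.
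\end{proof}

\section{Shortest paths from one face of a small graph}
\label{sec:oracle}

We transpose packed matrices in \S\ref{sec:transpose}, prove Lemma~\ref{lem:tiny} in \S\ref{sec:tiny}, and prove Lemma~\ref{lem:oracle} in \S\ref{sec:rounds}.

\subsection{Transposing packed matrices}
\label{sec:transpose}

The proof of the next lemma is a two-stage variant of the construction in~\cite{OpenAI}.

\begin{lemma}
\label{lem:transpose}
Let $q=5^d$ and $qb\leq\frac14\log n$. Any $M$ matrices, each having $q\times q$ entries of $b$ bits and stored with one row per word, can be transposed in $O(Mqd^{1-\tau}+\sqrt n)$ time.
\end{lemma}

\begin{proof}
Index rows and columns by $\mathbb F_5^d$. For a $d\times d$ matrix $A$ over $\mathbb F_5$, the {\em shear} $\Phi_A$ moves entry $(i,j)$ to $(i+Aj,j)$ in every stored matrix. Shears commute with bitwise exclusive or, and $\Phi_A\Phi_{A'}=\Phi_{A+A'}$.

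An affine permutation of the rows, or of the entries within each row, takes $O(1)$ time per word by table lookup. There are $n^{o(1)}$ affine permutations, so all tables can be built in $O(\sqrt n)$ time. Transposition is the sequence
\[
(i,j)\mapsto(i,j-i)\mapsto(j,j-i)\mapsto(j,i),
\]
in which only the middle step is a shear. Also, two shears of equal rank differ only by linear permutations of rows and columns, applied before and after.

Let $t(e)$ be the time per word for a shear of rank at most $e$. A shear of rank one assembles each word from five masked words, so $t(e)=O(e)$. This already proves the lemma with $\tau=0$. Let $h=30$ and $\mu=h^2$. We show that
\begin{equation}
\label{eq:rec}
t(\mu f)\leq(\mu-5\cdot10^{-5})\,t(f)+O(1).
\end{equation}

For a $\mu\times\mu$ matrix $A$, we now write $\Phi_A$ for the shear by $A\otimes I_f$ on the first $\mu f$ coordinates. It costs $\operatorname{rank}A$ {\em units}, where a unit is $t(f)$ time per word. Our task is to apply $\Phi_I$. Divide the stored matrices into a constant number $Z$ of equal {\em banks}. A bank that stores $\Phi_A(x)$ is said to have {\em value} $x$ in {\em frame} $A$. Moving it to frame $A'$ while keeping its value costs $\operatorname{rank}(A'-A)$ units. Values in the same frame can be added by exclusive or.

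{\em A gadget.} Let $S$ and $T$ range over the $v=\binom h3=4060$ three-element subsets of $\{1,\ldots,h\}$. Over $\mathbb F_5$, let $P_T=\frac12\mathbf 1_T(\mathbf 1_T-\frac13\mathbf 1)^{\top}$. Each $P_T$ is an idempotent of rank one. If $|S\cap T|=1$, then $P_SP_T=P_TP_S=0$, so $I-P_S-P_T$ has rank $h-2$.

The gadget has banks $x_T$ and $y_S$. It also has auxiliary banks $a_{ST}$ for $|S\cap T|=1$ and $c_1,\ldots,c_h$, whose values are arbitrary. Each step below is performed for all indices, after moving the banks involved to the stated frame.
\[
\begin{array}{cll@{\qquad\qquad}cll}
 &\text{operation}&\text{frame}& &\text{operation}&\text{frame}\\[2pt]
1.& y_S\mathrel{+}=\sum_T a_{ST} & 0 & 5.& y_S\mathrel{+}=\sum_{i\in S}c_i & 0\\
2.& y_S\mathrel{+}=\sum_{i\in S}c_i & 0 & 6.& y_S\mathrel{+}=\sum_T a_{ST} & I-P_S\\
3.& a_{ST}\mathrel{+}=x_T & P_T & 7.& c_i\mathrel{+}=\sum_{T\ni i}x_T & I\\
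4.& c_i\mathrel{+}=\sum_{T\ni i}x_T & I & 8.& a_{ST}\mathrel{+}=x_T & I
\end{array}
\]
The auxiliary values are restored, and $y_S$ gains $\sum_T|S\cap T|\,x_T+\sum_{|S\cap T|=1}x_T$, which is $x_S$ modulo two. Running the steps backward has the same effect on values. Bank $x_T$ moves from $P_T$ to $I$ and bank $y_S$ from $0$ to $I-P_S$, at a cost of $h-1$ each. The auxiliary banks go from $0$ to $I$, at a cost of $1+(h-2)+1=h$ for each $a_{ST}$ and $3h$ for each $c_i$.

{\em Two stages.} Take banks $X_{ST}$ and $Y_{ST}$ for all $v^2$ pairs, and write $P=P_S\otimes P_T$. Regard their initial contents as a value $x$ in frame $P$ and a value $y$ in frame $0$, respectively. Each use of the gadget has its own auxiliary banks.
\begin{enumerate}
\item For each $T$, run the gadget to add $X_{ST}$ to $Y_{ST}$ for all $S$, with frame $A\otimes P_T$ in place of each frame $A$.
\item Add $(I-P_S)\otimes(I-P_T)$ to the frames of $X_{ST}$ and $Y_{ST}$. They become $I-P_S\otimes(I-P_T)$ and $I-P_S\otimes I$.
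\item For each $S$, run the gadget backward to add $Y_{ST}$ to $X_{ST}$ for all $T$, with frame $I-P_S\otimes A$ in place of $A$. Now $X_{ST}$ has value $y$ in frame $I$, and $Y_{ST}$ has value $x+y$ in frame $I-P$.
\item Move a copy of $X_{ST}$ to frame $I-P$ and add it to $Y_{ST}$, whose value becomes $x$.
\end{enumerate}
The initial contents of $Y_{ST}$ have been sheared by $I$, and those of $X_{ST}$ by $I-2P$. The latter matrix is invertible, so linear permutations before and after turn this into a shear by $I$. We then swap the two banks. The pair costs $2\bigl(2(h-1)+(h-1)^2\bigr)+1=2\mu-1$ units.

The auxiliary banks also hold input matrices. One additional move of rank $\mu-h$ completes the trip of each from frame $0$ to frame $I$. So each bank $a_{ST}$ costs $\mu$ units, and each of the $2vh$ banks $c_i$ costs $\mu+2h$. The total is $Z\mu-v^2+4vh^2=Z\mu-460v$ units. Each triple meets $1053$ others in exactly one element, so $Z=2v^2+2v(1053v+h)<9\cdot10^6v$. This proves~(\ref{eq:rec}).

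For a general rank $e$, handle $e\bmod\mu$ coordinates directly. Since $\log_\mu(\mu-5\cdot10^{-5})<1-\tau$, we obtain $t(d)=O(d^{1-\tau})$. To make all divisions into banks exact, pad $M$ to a multiple of $Z^{\lceil\log_\mu d\rceil}=d^{O(1)}$. The padding and the linear algebra in the $d^{O(1)}$ recursive calls take $O(\sqrt n)$ time.
\end{proof}

\subsection{Batches of tiny instances}
\label{sec:tiny}

\begin{proof}[Proof of Lemma~\ref{lem:tiny}]
Treat each coordinate of a weight as the difference of two nonnegative integers, and supply the constant $1$ as an input. By grouping and padding, we may assume that there are $O(n/q)$ instances, where $q=5^d=\Theta(\log^\epsilon n)$. Each has $q$ nonnegative input numbers and $q$ output numbers, of $\beta=O(\log W+\log\log n)$ bits each. The rest of its input and output has $O(q\log\log n)$ bits.

The algorithm takes at most $q^c$ steps for a constant $c$ that is independent of $\epsilon$. On input vector $x$, every number that it computes or tests for sign therefore has the form $\langle a,x\rangle$, where $a$ is an integer vector with $\|a\|_1\leq K=2^{q^c}$. Choose $\epsilon$ so that $q^{c+3}\leq\sqrt{\log n}$.

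Write all numbers in base $2^b$, where $b=\lfloor(\log n)/(4q)\rfloor$. Form a matrix of digits whose $i$-th row concatenates the $i$-th numbers of all instances. Cut it into $q\times q$ squares and transpose them by Lemma~\ref{lem:transpose}. Each resulting word holds one digit of all $q$ numbers of one instance. There are $O(n\beta/\log n+n/q)$ words and $d=O(\log\log n)$, so this takes $O(\lambda n)$ time.

We read the words of an instance with a finite automaton, most significant digit first. Let $x$ be the vector of prefixes read so far. The state records, for every $a$ with $\|a\|_1\leq K$, the value $\langle a,x\rangle$ clamped to $[-K,K]$. Reading a digit vector $y$ replaces $x$ by $2^bx+y$, and $|\langle a,y\rangle|\leq K(2^b-1)$. Thus a value that is at least $K$ stays at least $K$, and likewise for $-K$. The next state is therefore determined by the current state and $y$.

A state is determined by the position of $x$ relative to at most $(2K+1)^{q+1}$ hyperplanes in $\mathbb R^q$. So there are $2^{O(q^{c+2})}=n^{o(1)}$ states. Each has a description of size $n^{o(1)}$, and there are at most $n^{1/4}$ digit vectors. We can thus number the reachable states and tabulate the transitions in $n^{1/4+o(1)}$ time.

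The final state decides every comparison of the algorithm. One lookup, indexed by this state and the non-numerical input, gives the non-numerical output and the coefficient vectors of the $q$ output numbers. We evaluate these numbers in two's complement, least significant digit first. Each carry has absolute value at most $K$, so all coefficients and carries together occupy $o(\log n)$ bits. Hence one lookup per word gives the next digit of all outputs and the new carries. Transposing back completes the computation.
\end{proof}

\subsection{Proving Lemma~\ref{lem:oracle}}
\label{sec:rounds}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Replace each source by a new node with one zero-weight edge into the old source. We obtain {\em instances} of the following kind. An instance is a simple directed plane graph $H$ with bounded degree, in-degree at most four, and short nonnegative weights. Its sources lie in a given order on one face, and each has one outgoing edge and no incoming edge. Each source $s$ has a unique shortest path to every non-source node. These paths form a tree $T_s$.

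We use the following form of an observation of Klein~\cite{Klein}.
\begin{quote}
$(**)$ For any path $\pi$, the sources $s$ with $\pi\subseteq T_s$ form a cyclic interval.
\end{quote}
To see this, let $\pi$ lead from $u$ to $v$ and lie in some $T_s$. The shortest paths from all sources to $v$ form a tree rooted at $v$. The sources in question are those in the subtree of $u$. This subtree and the rest of the tree are disjoint and connected, so their sources cannot interleave on a face.

Let $B=\lceil L^\delta\rceil$ and $\sigma=\lceil B^{1/3}\rceil$. Here $0<\delta<\frac13$ is a constant small enough for Lemma~\ref{lem:tiny} to apply to the algorithms below on inputs of size $O(B^2)$. If $H$ has at most $B^2$ nodes, then Lemma~\ref{lem:tiny} gives the interval of $(**)$ for each edge. A last-edge query reads these intervals, and a distance query runs Dijkstra's algorithm in $O(L)$ time. Assume from now on that $H$ has $|H|>B^2$ nodes.

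{\em Child instances.} Choose $\sigma+1$ evenly spaced sources as {\em samples}, including the first and the last. If there are fewer sources, choose all. A {\em gap} is a pair $(a,b)$ of consecutive samples with at least one source between them. Suppose that there is a gap, and let $F$ be the forest of edges common to the trees of all samples. The {\em anchor} of a non-source node is the root of its tree in $F$. The node {\em survives} in gap $(a,b)$ if its anchor has different parent edges in $T_a$ and $T_b$. By $(**)$ and the bound on in-degrees, each node survives in at most four gaps.

Suppose that $v$ does not survive in $(a,b)$. Let $e$ be the common parent edge of its anchor in $T_a$ and $T_b$, and let $\pi$ consist of $e$ followed by the path of $F$ down to $v$. Then $\pi$ lies in $T_a$ and $T_b$. Since $e\notin F$, the tree of some other sample does not contain $\pi$. By $(**)$, $\pi$ lies in $T_s$ for every source $s$ between $a$ and $b$. So $v$ has the same parent edge in all these trees.

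For a non-source node $u$, let $\alpha(u)$ be its nearest surviving ancestor in $T_a$, possibly $u$ itself. It exists because the child of $a$ survives. Let $\Delta(u)=d(a,u)-d(a,\alpha(u))$. The child instance $H'$ of the gap consists of the survivors and the sources strictly between $a$ and $b$. These sources keep their edges, whose heads survive by the previous paragraph. Each edge $uv$ from a non-source node to a survivor becomes an edge from $\alpha(u)$ to $v$ of weight $\Delta(u)+w(uv)$. Different paths of $H'$ expand to different paths of $H$ with the same weights, and the shortest paths from the sources of $H'$ to the survivors arise in this way. Hence these shortest paths remain unique, and
\begin{equation}
\label{eq:query}
d_H(s,u)=d_{H'}(s,\alpha(u))+\Delta(u).
\end{equation}

Graph $H'$ is obtained from $H$ by deletions and contractions that keep its sources in order on one face. Such an embedding can be found in linear time by adding a wheel whose rim passes through the sources and applying a planarity algorithm~\cite{HT}. In-degrees have not increased. We delete loops, subdivide parallel edges, and replace each maximal run of consecutive outgoing edges at a non-source node by a binary out-tree whose added edges have weight zero. Now $H'$ is an instance, of size linear in its number of survivors and sources.

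The children of $H$ have total size $O(|H|)$, and each has at most a $1/\sigma$ fraction of the sources. Since $r=\sigma^{O(1)}$, the recursion has $O(1)$ levels. Thus every instance has $O(r)$ nodes, every level has total size $O(n)$, and all weights stay short.

{\em Building one level.} We perform the following steps for all instances of a level together.
\begin{enumerate}
\item Make $H$ bidirected and triangulated with temporary edges, whose weight is a unit in a new leading coordinate. Compute a $B$-division~\cite{KMS}, whose subgraphs we call {\em blocks}. Each block has $O(B)$ edges and $O(\sqrt B)$ boundary nodes, so its table in Lemma~\ref{lem:fr} has size $O(B)$. Compute all tables by Lemma~\ref{lem:tiny}.
\item For each sample, compute and store its distances to all boundary nodes. To do so, run Dijkstra's algorithm in its block, join it to the boundary nodes of that block by edges of the resulting weights, and apply Lemma~\ref{lem:fr}. Since $\log|H|=O(\log B)$, the time for all samples is
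\[
O\bigl(\sigma B\log B+\sigma|H|B^{-1/2}\log^3|H|\bigr)=O(|H|).
\]
\item A block and its $O(\sigma\sqrt B)=O(B)$ stored distances determine which of its edges lie in the tree of each sample. By Lemma~\ref{lem:tiny}, compute for each edge the cyclic interval of samples whose trees contain it. From these intervals, obtain $F$, the anchors, and the survivors of all gaps in $O(|H|)$ time.
\item For each gap $(a,b)$, we need $\alpha(u)$ and $\Delta(u)$ for each non-source node $u$ that is a boundary node or has an edge into a survivor. There are $O(B)$ such requests per block over all gaps. If $u$ does not survive, climb $T_a$ from $u$ to the first proper ancestor that is a survivor or a boundary node. The climb stays within one block, so Lemma~\ref{lem:tiny} gives the ends and weights of all climbs. Following these pointers with memoization answers all requests in $O(|H|)$ time. We can then write down the child instances.
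\end{enumerate}
Each level takes $O(n)$ time plus $O(1)$ applications of Lemma~\ref{lem:tiny}. The preprocessing therefore takes $O(\lambda n)$ time.

{\em Queries.} If $s$ is a sample, then Dijkstra's algorithm in the block of $u$, started from the stored distances, gives $d(s,u)$. Otherwise $s$ lies in a gap $(a,b)$. One climb within a block and the stored answers of Step~4 give $\alpha(u)$ and $\Delta(u)$, and we recurse by~(\ref{eq:query}). The total time is $O(L)$.

For a last-edge query, suppose first that $s$ is a sample or that $u$ does not survive in the gap of $s$. Then the answer is read from the intervals of the at most four edges entering $u$. Otherwise we query the child instance and map its answer back to an edge entering $u$. Since there are $O(1)$ levels, this takes $O(1)$ time.
\end{proof}

\section{Concluding remarks}

On the word RAM, minimum cuts and shortest cycles of directed planar graphs can be found in $o(n\log\log n)$ time for all polynomially bounded integer weights, and in linear time for weights up to $n^{1/\log\log n}$. We have not tried to optimize $\tau$ or the other constants, and the algorithm is not meant to be practical.

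Two questions remain open. The first is whether linear time is possible for all polynomial weights. By our proof, it would suffice to perform the transpositions of Lemma~\ref{lem:transpose} in $O(1)$ time per word. The second is whether $O(n\log\log n)$ can be improved for real weights in the comparison-addition model. In view of the lower bound in~\cite{EK}, this seems to require an algorithm that does not solve the multiple-source problem in every piece.

\end{document}
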